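\documentclass[conference]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the entropy power inequality for integer-valued random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the entropy power inequality (EPI), adding an independent copy to a continuous random variable raises its differential entropy by at least half a bit. Haghighatshoar, Abbe and Telatar proved a discrete counterpart: for i.i.d.\ integer-valued $X,X'$, the gap $H(X+X')-H(X)$ is at least $g(H(X))$, where $g$ is increasing, vanishes only at $0$, and tends to $\frac18\log_2(e)$ bits. We give a short proof of their theorem with the closed form $g(c)=\frac18(1-e^{-2c})^2$ in nats, which is nowhere smaller than the original function. The proof rests on a telescoping sum, a variance computation and Jensen's inequality, and it has no case distinctions. It also covers summands with different distributions and conditional entropies, with the same function $g$.
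\end{abstract}

\section{Introduction}
The entropy power of a real random variable $X$ with differential entropy $h(X)$, in nats, is $N(X)=e^{2h(X)}$. The EPI asserts that $N(X+X')\geq N(X)+N(X')$ for independent $X,X'$. When the two variables have the same distribution, this reads
\begin{align}
h(X+X')-h(X)\geq \tfrac12\ln 2. \label{epi}
\end{align}
The inequality goes back to Shannon \cite{shannon}, and its classical proofs are those of Stam \cite{stam}, Blachman \cite{blachman} and Lieb \cite{lieb}. A short proof by monotone transport was found by Rioul \cite{rioul}.

For Shannon entropy, \eqref{epi} already fails for constants. Discrete analogues are known for particular families, such as binomial \cite{vignat} and uniform \cite{mww} distributions, and Tao \cite{tao} showed that \eqref{epi} holds on $\mZ$ up to an error which vanishes as the entropy grows. A bound that applies to all distributions and is nontrivial at every positive entropy was obtained by Haghighatshoar, Abbe and Telatar \cite{hat}. They proved that
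$$H(X+X')-H(X)\geq g(H(X))$$
for i.i.d.\ integer-valued $X,X'$, where $g$ is increasing, vanishes only at $0$, and tends to $\frac18$ nat. Their proof uses one estimate for distributions with a large atom and another, based on two $\ell_1$ bounds and Pinsker's inequality, for the remaining ones. The two are then combined by a minimax over the size of the largest atom. Separate arguments treat summands with different distributions and, with a weaker bound, conditional entropies.

More recent work has improved the bound in particular ranges of the entropy. Wang \cite{wang}, settling a conjecture of Gavalakis, Goh and Kontoyiannis \cite{ggk}, extended Tao's sharp constant to arbitrary independent summands. His proof combines the large-atom estimate of \cite{hat} with rearrangement \cite{mww} and the continuous EPI, and the resulting bound gives no gain at small entropies. Liu and Chen \cite{liuchen} obtained by majorization a bound for finitely supported variables which improves on \cite{hat} at, for example, half a bit. It gives no gain when the entropy is the logarithm of an integer.

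In this paper, we derive the three theorems of \cite{hat} from one short argument. We build a random variable $T\in[-1,1]$ from the distribution functions of $X$ and $X'$, in such a way that different pairs $(x,x')$ with the same sum put $T$ in non-overlapping intervals. The entropy gap then comes from the fact that $T$ is not uniform, which can be read off its variance.

The closest earlier argument that we know of is Rioul's proof of the continuous EPI \cite{rioul}. There, the summands are written as monotone images of two Gaussians, and one conditions on a difference of these Gaussians. Our $T$ plays the role of that difference, with uniform variables in place of Gaussians. The randomized distribution function used to define $T$ is classical \cite{rusch}, and bounding an entropy through disjoint intervals is the idea behind Kraft's inequality and Shannon--Fano--Elias coding \cite[Ch.~5]{cover}. What we add is the use of a \emph{single} randomizer for both summands, and a convexity observation which makes a separate treatment of large atoms unnecessary.

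{\bf Notation:} We write $\mR_+=[0,\infty)$, $a\vee b=\max\{a,b\}$ and $a^+=a\vee 0$. Entropies are in nats unless stated otherwise, and those appearing in the statements are assumed finite. Statements of \cite{hat} are numbered as in its arXiv version.

\section{Results}\label{results}
All the results are expressed through the function
\begin{align}
g(c)=\tfrac18\,(1-e^{-2c})^2,\qquad c\in\mR_+. \label{gdef}
\end{align}
It is strictly increasing, vanishes only at $c=0$, and tends to $\frac18$ as $c\to\infty$. We begin with the main theorem.

\begin{thm}\label{thm_iid}
If $X,X'$ are i.i.d.\ $\mZ$-valued random variables, then
$$H(X+X')-H(X)\geq g(H(X)).$$
\end{thm}

\begin{remark}
With entropies in bits, the function \eqref{gdef} becomes $\frac18\log_2(e)\,(1-4^{-c})^2$, whose limit is $\frac18\log_2(e)$. Thus Theorem~\ref{thm_iid} contains every assertion of \cite[Theorem~1]{hat}.
\end{remark}

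The summands need not have the same distribution.

\begin{thm}\label{thm_niid}
If $X,X'$ are independent $\mZ$-valued random variables with $H(X)=c$ and $H(X')=d$, then
$$H(X+X')\geq \ln\frac{e^c+e^d}{2}+g\Big(\frac{c+d}{2}\Big).$$
\end{thm}

\begin{remark}
The first term on the right is at least $\frac{c+d}{2}$. The second increases in each of $c,d$, vanishes only at $c=d=0$, and tends to $\frac18$. This gives \cite[Theorem~2]{hat}.
\end{remark}

The same bound survives conditioning.

\begin{thm}\label{thm_cond}
If $(X,Y)$ and $(X',Y')$ are independent pairs of $\mZ$-valued random variables with $H(X|Y)=c$ and $H(X'|Y')=d$, then
$$H(X+X'|Y,Y')\geq \ln\frac{e^c+e^d}{2}+g\Big(\frac{c+d}{2}\Big).$$
In particular, $H(X+X'|Y,Y')-c\geq g(c)$ for i.i.d.\ pairs.
\end{thm}

\begin{remark}\label{rem_compare}
The last statement gives \cite[Theorem~3]{hat}. Moreover, each of the three bounds above is at least as large as the corresponding explicit bound in \cite{hat}; see Appendix~\ref{app_compare}. Hence Theorem~\ref{thm_cond} also yields the conclusion of \cite[Theorem~4]{hat}, which is proved there only under a convexity conjecture.
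\end{remark}

\section{Proof techniques}
The argument uses three short lemmas. We state them here together with their roles, and prove them in Appendix~\ref{app_lemmas}.

\subsection{EPI for i.i.d.\ random variables}
Equality of the distributions is needed only in the last line, so let $X,X'$ be independent, with distributions $p,q$ on $\mZ$ and entropies $c,d$. Put
$$P=p(X),\qquad Q=q(X').$$
These are independent random variables in $(0,1]$, with $\E\ln\frac1P=c$ and $\E\ln\frac1Q=d$. Let $\Theta$ be uniform on $[0,1]$ and independent of $(X,X')$, and define
\begin{gather*}
U=\sum_{k<X}p(k)+\Theta P,\qquad V=\sum_{k>X'}q(k)+\Theta Q,\\
T=U+V-1\in[-1,1].
\end{gather*}

Given $(X,X')$, the variable $T$ is uniform on an interval of length $P+Q$. If $X$ goes up by one and $X'$ goes down by one, the new interval starts where the old one ends. So the intervals belonging to one value of $X+X'$ do not overlap, and this leads to the key estimate.

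\begin{lemma}\label{lem_intervals}
For every continuous $f:[-1,1]\to\mR$,
$$H(X+X')\geq \E\ln\Big(\frac1P+\frac1Q\Big)+\E f(T)-\ln\int_{-1}^1 e^{f(t)}dt.$$
\end{lemma}
\begin{proof}
See Appendix~\ref{app_lemmas}.
\end{proof}

A good test function $f$ should distinguish $T$ from a uniform variable on $[-1,1]$, whose second moment is $\frac13$. The next lemma shows that a quadratic will do.

\begin{lemma}\label{lem_moment}
$\E[T^2]=\frac16\,(1+\E[PQ])$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app_lemmas}.
\end{proof}

The remaining ingredient is calculus.

\begin{lemma}\label{lem_calculus}
Let $0\leq\gamma\leq\frac14$ and, for $a,b\in\mR_+$, let
$$\Psi_\gamma(a,b)=\ln\frac{e^a+e^b}{2}+\gamma\,(1-e^{-a-b})-2\gamma^2.$$
\begin{enumerate}
\item[(i)] $\int_{-1}^1 e^{\gamma(2-6t^2)}dt\leq 2e^{2\gamma^2}$.
\item[(ii)] $\Psi_\gamma$ is convex in each variable separately. Consequently, $\E\Psi_\gamma(A,B)\geq\Psi_\gamma(\E A,\E B)$ for independent integrable random variables $A,B\geq0$.
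\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app_lemmas}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm_iid}}]
Let $0\leq\gamma\leq\frac14$ and take $f(t)=\gamma(2-6t^2)$ in Lemma~\ref{lem_intervals}. By Lemma~\ref{lem_moment}, $\E f(T)=\gamma(1-\E[PQ])$. The two parts of Lemma~\ref{lem_calculus} now give, in turn,
\begin{align}
H(X+X')\geq \E\,\Psi_\gamma\Big(\ln\frac1P,\ln\frac1Q\Big)\geq\Psi_\gamma(c,d). \label{main}
\end{align}
For $\gamma=\frac14(1-e^{-c-d})$ we have
\begin{align}
\Psi_\gamma(c,d)=\ln\frac{e^c+e^d}{2}+\frac18\,(1-e^{-c-d})^2. \label{value}
\end{align}
When $d=c$, this equals $c+g(c)$.
\end{proof}

\begin{remark}
A large atom can keep $\E[PQ]$ close to $1$ even at high entropy, and then $T$ is almost uniform. In that situation $P$ and $Q$ fluctuate widely, which raises the first term in Lemma~\ref{lem_intervals}. Lemma~\ref{lem_calculus}(ii) says that this gain always covers the loss, and so it replaces the case distinction of \cite{hat}.
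\end{remark}

\subsection{EPI for non-i.i.d.\ random variables}
\begin{proof}[{\bf Proof of Theorem \ref{thm_niid}}]
Combine \eqref{main} and \eqref{value}, which were derived for arbitrary $p$ and $q$.
\end{proof}

\subsection{Conditional EPI}
\begin{proof}[{\bf Proof of Theorem \ref{thm_cond}}]
Let $a(y)=H(X|Y=y)$ and $b(y')=H(X'|Y'=y')$. Then $a(Y)$ and $b(Y')$ are independent and nonnegative, with means $c$ and $d$. Fix $\gamma=\frac14(1-e^{-c-d})$. Given $(Y,Y')=(y,y')$, the variables $X,X'$ are independent with entropies $a(y),b(y')$, and \eqref{main} applies to them with this $\gamma$. Averaging over $(y,y')$ and using Lemma~\ref{lem_calculus}(ii),
$$H(X+X'|Y,Y')\geq\E\,\Psi_\gamma\big(a(Y),b(Y')\big)\geq\Psi_\gamma(c,d).$$
The result follows from \eqref{value}.
\end{proof}

\section{Open problems}
The function \eqref{gdef} is not optimal. Its limit $\frac18$ is that of \cite{hat}, whereas the sharp limit is $\frac12\ln2$ \cite{tao,wang}. We do not know the largest function for which Theorem~\ref{thm_iid} holds, nor whether that function is also admissible for conditional entropies.

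It is conjectured in \cite{hat} that the triples $(H(X+X'),H(X),H(X'))$, with $X,X'$ independent and $\mZ$-valued, form a set whose closure is convex. Theorem~\ref{thm_cond} gives the application for which the conjecture was proposed, but it does not decide the conjecture itself.

\appendices
\section{Proofs of the lemmas}\label{app_lemmas}

\begin{proof}[{\bf Proof of Lemma \ref{lem_intervals}}]
Let $Z=X+X'$, let $r$ be its distribution, and let $W=\frac1P+\frac1Q$. Fix $z\in\mZ$ and put
$$t_x=\sum_{k<x}p(k)+\sum_{k>z-x}q(k)-1,\qquad x\in\mZ.$$
Then $t_x\in[-1,1]$ and $t_{x+1}-t_x=p(x)+q(z-x)\geq0$. The event $\{X=x,\,X'=z-x\}$ has probability $p(x)q(z-x)$. If this is positive, then conditionally on the event, $T$ is uniform on $[t_x,t_{x+1}]$ and $W=\frac{t_{x+1}-t_x}{p(x)q(z-x)}$. Summing over such $x$,
$$\E\big[\mathbf{1}_{\{Z=z\}}We^{f(T)}\big]=\sum_x\int_{t_x}^{t_{x+1}}\!e^{f(t)}dt\leq\int_{-1}^1e^{f(t)}dt.$$
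Multiply by $r(z)$, sum over $z$, and apply Jensen's inequality:
\begin{align*}
\ln\int_{-1}^1e^{f(t)}dt&\geq\ln\E\big[r(Z)\,We^{f(T)}\big]\\
&\geq -H(Z)+\E\ln W+\E f(T).
\end{align*}
All the terms are finite, because $H(Z)\leq c+d$, $2\leq W\leq\frac{2}{PQ}$ and $f$ is bounded.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{lem_moment}}]
The variable $U$ is obtained by cutting $[0,1]$ into intervals of lengths $p(x)$, choosing one with probability equal to its length, and picking a uniform point in it. So $U$ is uniform on $[0,1]$, and likewise $V$.

The conditional mean $\E[U-\frac12\,|\,\Theta]$ is affine in $\Theta$, with slope $\E P$ and mean zero, so it equals $(\Theta-\frac12)\E P$. Similarly, $\E[V-\frac12\,|\,\Theta]=(\Theta-\frac12)\E Q$. Since $U$ and $V$ are independent given $\Theta$,
$$\operatorname{Cov}(U,V)=\E[(\Theta-\tfrac12)^2]\;\E P\;\E Q=\tfrac1{12}\E[PQ].$$
Hence $\E[T^2]=\operatorname{Var}(U+V)=\frac1{12}+\frac1{12}+\frac2{12}\E[PQ]$.
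\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{lem_calculus}}]
(i) The ratio $(e^w-1-w)/w^2=\int_0^1(1-s)e^{sw}ds$ increases with $w$, and equals $4\sqrt e-6<\frac58$ at $w=\frac12$. So $e^w\leq1+w+\frac58w^2$ for all $w\leq\frac12$, and in particular for $w=\gamma(2-6t^2)$. On $[-1,1]$, the function $2-6t^2$ has mean $0$ and mean square $\frac{16}5$. The integral is therefore at most $2(1+2\gamma^2)\leq2e^{2\gamma^2}$.

(ii) Since $e^{-a}+e^{-b}\leq2$ and $\gamma\leq\frac14$,
$$\frac{\partial^2\Psi_\gamma}{\partial a^2}=\frac{\partial^2\Psi_\gamma}{\partial b^2}=e^{-a-b}\Big(\frac1{(e^{-a}+e^{-b})^2}-\gamma\Big)\geq0.$$
As $|\Psi_\gamma(a,b)|\leq a+b+1$, the expectations below are finite. By independence, Jensen's inequality can be applied to one variable at a time:
\[\E\Psi_\gamma(A,B)\geq\E\Psi_\gamma(\E A,B)\geq\Psi_\gamma(\E A,\E B).\qedhere\]
\end{proof}

\section{Comparison with the earlier bounds}\label{app_compare}
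This appendix justifies Remark~\ref{rem_compare} and is not used in the proofs. Let $\eta$ be the binary entropy function in nats, and let $m(x)=(1-x)\vee(4x-2)^+$. Converted to nats, the functions in Theorems 1, 2 and 3 of \cite{hat} are
\begin{align*}
g_1(c)&=\min_{x}\big\{(cx-\eta(x))\vee\tfrac18(1-x)^2m(x)^2\big\},\\
g_2(c,d)&=\tfrac12\min_{x,y}\big\{(dx+cy-\eta(x)-\eta(y))\vee l(x,y)\big\},\\
g_3(c)&=\min_{\delta}\big\{(g_2(c,c)-\eta(\delta))\vee\delta^2g_2(c,c)\big\}.
\end{align*}
Here $x,y\in[0,1]$, $\delta\in[0,\frac12]$, and $l(x,y)$ is the minimum of $\frac18\big((1-x)^2a^2+(1-y)^2b^2\big)$ subject to $a\geq(4y-2)^+$, $b\geq(4x-2)^+$ and $a+b\geq2-x-y$.

For $s\geq0$ and $x=e^{-s}$, we have $m(x)\leq1+x$, and so
\begin{gather*}
sx-\eta(x)=(1-x)\ln(1-x)\leq0,\\
\tfrac18(1-x)^2m(x)^2\leq\tfrac18(1-x^2)^2=g(s).
\end{gather*}
The choice $s=c$ gives $g_1(c)\leq g(c)$. The choice $s=\frac{c+d}2$, $y=x$, $a=b=m(x)$ gives $g_2(c,d)\leq g(\frac{c+d}2)$. Finally, $\delta=0$ gives $g_3(c)\leq g_2(c,c)\leq g(c)$.

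\end{document}
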